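\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\per}{per}

\title{Proof of Foregger's conjecture for nearly decomposable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Foregger conjectured that every nearly decomposable doubly stochastic matrix of order $n$ has permanent at least $2^{1-n}$. We prove this in every order and show that equality holds only for $\frac12(I+P)$, where $P$ is the matrix of an $n$-cycle, up to permutations of rows and columns. More strongly, if the matrix has $m$ positive entries, then its permanent is at least $2^{1-n}(256/243)^{m-2n}$, and the constant $256/243$ is best possible. A scaling step splits the matrix into smaller doubly stochastic pieces. In a piece of order two, the imbalance of a subset sum raises the bound by a binary relative entropy. These gains pay for the losses in the larger pieces, which are controlled by the Schrijver--Gurvits inequality.
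\end{abstract}

\section{Introduction}

By the theorem of Egorychev and Falikman, the permanent of a doubly stochastic matrix of order $n$ is at least $n!/n^n$ \citep{Egorychev1981,Falikman1981}. The minimizer has no zero entries, and it is natural to ask how much the bound improves when zeros are prescribed. The nearly decomposable matrices are the fully indecomposable matrices in which no further zero can be introduced without losing that property. Foregger conjectured that on this class the bound improves to $2^{1-n}$, the value given by a single cycle with all weights $1/2$. The problem is Conjecture~15 in Minc's list of open problems on permanents \citep{Minc1978,CheonWanless2005}.

Foregger verified the conjecture in small orders \citep{Foregger1980}, and to our knowledge the general case has remained open. The strongest general tool for sparse matrices is Schrijver's inequality \citep{Schrijver1998}, together with its extension by \citet{Gurvits2011}. Applied directly to a nearly decomposable matrix, it can fall short of $2^{1-n}$ by an exponential factor; see Remark~\ref{rem:direct}. The tie-point conjecture of Foregger and Sinkhorn, recently disproved by \citet{Lavi2026}, is a different problem from the same list.

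We prove Foregger's conjecture for all $n$, determine the equality cases, and obtain two quantitative strengthenings. The method has parallels with the proof of Dittert's conjecture for $n\ge17$ by \citet{Pang2026}, which builds on \citet{CheonWanless2012}; a proof of Dittert's conjecture in all orders has since been given by \citet{Dai2026}. Pang applies the AM-GM inequality to a set of rows and to its complement, so that the imbalance of a subset sum is measured by a binary relative entropy. Pinsker's inequality makes this quadratic, and after a scaling step the result is compared with a known lower bound for the permanent. We make a similar comparison with subset sums of entries in place of row sums. Our scaling step acts on the edges of a tight cut, in the sense of \citet{Lovasz1987}, and is formulated with a version of the capacity of \citet{Gurvits2008}. The new ingredient is an induction that carries each entropy gain across the cuts to the piece where it is needed.

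\section{Preliminaries}

Let $\Omega_n$ be the set of $n\times n$ doubly stochastic matrices, where $n\ge2$. A nonnegative $n\times n$ matrix is \emph{fully indecomposable} if it has no $k\times(n-k)$ zero submatrix with $1\le k\le n-1$. It is \emph{nearly decomposable} if it is fully indecomposable and ceases to be so when any one positive entry is replaced by zero. Foregger's conjecture states that $\per(A)\ge2^{1-n}$ for every nearly decomposable $A\in\Omega_n$.

Our graphs are bipartite and may have parallel edges, which are counted in degrees. The two vertex classes, called rows and columns, have a common size $n$, called the \emph{order}. Unless stated otherwise, $n\ge2$. The graph of a matrix has one edge for each positive entry. A graph is \emph{elementary} if it is connected and each edge lies in a perfect matching. By \citet[Theorem~4.1.1]{LovaszPlummer1986}, this is equivalent to
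\begin{equation}\label{eq:hall}
 |N(S)|\ge|S|+1\quad\text{for every nonempty proper set $S$ of rows},
\end{equation}
where $N(S)$ is the set of neighbors of $S$. The same holds with columns in place of rows. In particular, a matrix is fully indecomposable exactly when its graph is elementary.

An edge $e$ of an elementary graph $G$ is \emph{removable} if $G-e$ is elementary, and \emph{essential} otherwise. Thus a fully indecomposable matrix is nearly decomposable exactly when all edges of its graph are essential. By \eqref{eq:hall} and its column version, all degrees in an elementary graph are at least two. Hence both ends of a removable edge have degree at least three.

A \emph{weighting} of $G$ assigns numbers $w_e>0$ to the edges so that the sum at each vertex is $1$. A connected graph is elementary if and only if it has a weighting. One direction follows from Birkhoff's theorem, and the other by averaging over all perfect matchings. A \emph{weighted graph} $(G,w)$ is an elementary graph with a weighting. For positive edge variables $z=(z_e)$, put
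\[
 Z_G(z)=\sum_{M}\prod_{e\in M}z_e,\qquad
 \Pi_G(z)=\prod_{e}\left(\frac{z_e}{w_e}\right)^{w_e},
\]
where $M$ runs over the perfect matchings of $G$. Define
\[
 \kappa(G)=\inf_{z>0}\frac{Z_G(z)}{\Pi_G(z)},\qquad
 \sigma(G)=\log\bigl(2^{n-1}\kappa(G)\bigr).
\]
The dependence on $w$ is suppressed. If $G$ is the graph of a fully indecomposable $A\in\Omega_n$, weighted by the entries of $A$, then the choice $z=w$ gives
\begin{equation}\label{eq:per-sigma}
 \per(A)\ge\kappa(G)=2^{1-n}e^{\sigma(G)}.
\end{equation}
If a family $E_0$ of parallel edges is merged into one edge with $w_0=\sum_{e\in E_0}w_e$ and $z_0=\sum_{e\in E_0}z_e$, then $Z_G(z)$ is unchanged, and the weighted AM-GM inequality gives
\begin{equation}\label{eq:merge}
 \prod_{e\in E_0}\left(\frac{z_e}{w_e}\right)^{w_e}\le\left(\frac{z_0}{w_0}\right)^{w_0}.
\end{equation}

We use two known inequalities. The first is due to \citet{Gurvits2011}, who derived it from the inequality of \citet{Schrijver1998}. If $B=(b_{ij})$ is nonnegative and $W=(w_{ij})\in\Omega_n$ has the same support, then, with $0^0=1$,
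\begin{equation}\label{eq:gurvits}
 \per(B)\ge\prod_{w_{ij}>0}\left(\frac{b_{ij}}{w_{ij}}\right)^{w_{ij}}(1-w_{ij})^{1-w_{ij}}.
\end{equation}
The second is Pinsker's inequality, in the form of \citet[Lemma~2]{Pang2026}. For $0<s,t<1$,
\begin{equation}\label{eq:pinsker}
 D(s\|t):=s\log\frac st+(1-s)\log\frac{1-s}{1-t}\ge2(s-t)^2.
\end{equation}

Let $f(t)=(1-t)\log(1-t)$. This function is convex on $[0,1]$, with $f(0)=0$ and $f(t)\ge-t$. We first show that one row can be omitted from the last factor in \eqref{eq:gurvits}.

\begin{lemma}\label{lem:bethe}
Let $(G,w)$ be a weighted graph and let $v$ be a vertex. Then
\[
 \log\kappa(G)\ge\sum_{e\not\ni v}f(w_e).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:merge}, merging parallel edges does not increase $\kappa(G)$. Since $f$ is convex and $f(0)=0$, we have $f(s+t)\ge f(s)+f(t)$, so merging does not decrease the right side. We may therefore assume that $G$ is simple. By symmetry, we may also assume that $v$ is the first row.

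Fix $z>0$, and let $B$ and $W$ be the matrices of $z$ and $w$. Let $b$ be the first row of $B$, and let $B'$ consist of the other rows. For an integer $N\ge1$, take the block diagonal matrix with $N$ blocks $B'$ and append $N$ rows, each equal to $N^{-1}(b,\ldots,b)$. Call the resulting $Nn\times Nn$ matrix $B_N$. The same construction applied to $W$ gives a doubly stochastic matrix $W_N$.

In a nonzero term of $\per(B_N)$, each block leaves exactly one of its columns to the appended rows. These rows are identical, so
\[
 \per(B_N)=N!\left(\frac{\per(B)}{N}\right)^N=\frac{N!}{N^N}Z_G(z)^N.
\]
The appended entries of $W_N$ have sum $N$. Thus \eqref{eq:gurvits} and $f(t)\ge-t$ give
\[
 \frac{N!}{N^N}Z_G(z)^N\ge e^{-N}\,\Pi_G(z)^N\exp\Bigl(N\sum_{e\not\ni v}f(w_e)\Bigr).
\]
Take $N$th roots and let $N\to\infty$. Since $(N!/N^N)^{1/N}\to e^{-1}$, the lemma follows.
\end{proof}

In order two we keep track of the total weight of each parallel class. This gives the subset-sum estimate.

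\begin{lemma}\label{lem:subset}
Let $(G,w)$ be a weighted graph of order two, and let $E_{ij}$ be the set of edges between row $i$ and column $j$. There is an $a\in(0,1)$ such that $E_{11}$ and $E_{22}$ each have total weight $a$, while $E_{12}$ and $E_{21}$ each have total weight $1-a$. Moreover,
\[
 \sigma(G)\ge D(a\|\tfrac12).
\]
An edge is essential if and only if it is the only member of its class $E_{ij}$.
\end{lemma}

\begin{proof}
By \eqref{eq:hall}, a graph of order two is elementary exactly when all four classes are nonempty. This proves the last assertion, and the first follows from the vertex sums. Let $z_{ij}=\sum_{e\in E_{ij}}z_e$. The weighted AM-GM inequality, followed by \eqref{eq:merge} in each class, gives
\[
 Z_G(z)=z_{11}z_{22}+z_{12}z_{21}
 \ge\left(\frac{z_{11}z_{22}}{a}\right)^{a}\left(\frac{z_{12}z_{21}}{1-a}\right)^{1-a}
 \ge a^a(1-a)^{1-a}\,\Pi_G(z).
\]
Hence $\sigma(G)\ge\log2+a\log a+(1-a)\log(1-a)=D(a\|\frac12)$.
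\end{proof}

Suppose that the vertices of $G$ are partitioned into sets $X$ and $Y$, and let $\partial$ be the set of edges between them. Let $G_X$ be obtained by shrinking $Y$ to a single vertex $y$ and deleting the edges inside $Y$. Define $G_Y$ in the same way, by shrinking $X$ to a vertex $x$. All surviving edges keep their names and weights. The next lemma collects standard facts about tight cuts \citep{Lovasz1987,LucchesiMurty2024}; we include the proof.

\begin{lemma}\label{lem:cut}
Let $(G,w)$ be a weighted graph of order $n\ge3$ that has an essential edge. Then there is a partition $X,Y$ with the following properties.
\begin{enumerate}
\item[(a)] $G_X$ and $G_Y$ are weighted graphs. Their orders lie between $2$ and $n-1$ and have sum $n+1$.
\item[(b)] Every perfect matching of $G$ contains exactly one edge of $\partial$.
\item[(c)] Every essential edge of $G$ is an essential edge of $G_X$ or of $G_Y$.
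\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|N(S)|\ge|S|+2$ for every row set $S$ with $1\le|S|\le n-2$. Then each column has at least three neighbors, since otherwise some $n-2$ rows would have at most $n-1$ neighbors. After any one edge is deleted, \eqref{eq:hall} still holds for $|S|\le n-2$. It also holds for $|S|=n-1$, because each column still has at least two neighbors. So every edge is removable, contrary to the hypothesis.

Hence there is a row set $S$ with $1\le|S|\le n-2$ and $|N(S)|=|S|+1$. Let $X=S\cup N(S)$, and let $Y$ be its complement. Every edge of $\partial$ joins a column in $X$ to a row in $Y$. Since $X$ has one more column than it has rows, (b) holds and $\sum_{e\in\partial}w_e=1$. Regard $y$ as a row and $x$ as a column. Then $G_X$ and $G_Y$ are connected and $w$ is a weighting of each. Their orders are $|S|+1$ and $n-|S|$. This proves (a).

For (c), we first note that an elementary graph $H$ stays connected when a vertex $p$ is deleted. Indeed, fix a weighting of $H$. For each component of $H-p$, the total weight of its edges to $p$ is positive, and equals the difference between the sizes of its two vertex classes. These positive integers have sum $1$, so there is only one component.

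Now suppose that $e$ is essential in neither $G_X$ nor $G_Y$. Then $G_X-e$ and $G_Y-e$ are elementary, where deleting an absent edge has no effect. By the preceding observation, $G-e$ induces connected graphs on $X$ and on $Y$. Since $G_X-e$ is connected, $\partial\setminus\{e\}$ is nonempty. Thus $G-e$ is connected.

Any edge $e'$ of $G-e$ belongs to one of the two smaller graphs, say $G_X-e$. Take a perfect matching of $G_X-e$ containing $e'$, and let $e''$ be its edge in $\partial$. Its union with a perfect matching of $G_Y-e$ containing $e''$ is a perfect matching of $G-e$. Hence $G-e$ is elementary, which proves (c).
\end{proof}

\begin{lemma}\label{lem:scaling}
For a partition as in Lemma~\ref{lem:cut}, $\sigma(G)\ge\sigma(G_X)+\sigma(G_Y)$.
\end{lemma}

\begin{proof}
Fix $z>0$. For $e\in\partial$, let
\[
 \beta_e=\sum_{M\ni e}\ \prod_{e'\in M\setminus\{e\}}z_{e'},
\]
where $M$ runs over the perfect matchings of $G_Y$ that contain $e$. Since $G_Y$ is elementary, $\beta_e>0$. Define variables $z'$ on $G_X$ and $z''$ on $G_Y$ by
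\[
 z'_e=z_e\beta_e,\qquad z''_e=\frac{w_e}{\beta_e}\qquad(e\in\partial),
\]
and let both agree with $z$ on the other edges. By Lemma~\ref{lem:cut}(b), the perfect matchings of $G$ correspond to the pairs of perfect matchings of $G_X$ and $G_Y$ that use the same edge of $\partial$. Therefore $Z_{G_X}(z')=Z_G(z)$. Also $Z_{G_Y}(z'')=\sum_{e\in\partial}w_e=1$. The factors $\beta_e$ cancel in the product $\Pi_{G_X}(z')\Pi_{G_Y}(z'')$, which equals $\Pi_G(z)$. Hence
\[
 Z_G(z)=Z_{G_X}(z')Z_{G_Y}(z'')\ge\kappa(G_X)\kappa(G_Y)\Pi_G(z).
\]
Thus $\kappa(G)\ge\kappa(G_X)\kappa(G_Y)$. The two smaller orders have sum $n+1$, so the powers of $2$ in the definition of $\sigma$ match.
\end{proof}

We now set up the induction. It involves two functions of an edge weight: $g$ is the gain that we wish to prove, and $u$ is the amount that may be passed along an edge. Call a pair of functions $u\colon(0,1)\to[0,\infty)$ and $g\colon(0,1)\to\mathbb R$ \emph{admissible} if the following conditions hold for all $d\ge2$ and all positive $t_1,\ldots,t_d$ with sum $1$.
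\begin{enumerate}
\item[(A1)] If $d\ge3$, then
\[
 \log2+\sum_{j=1}^d\bigl(f(t_j)+u(t_j)\bigr)\ge\sum_{j=1}^dg(t_j).
\]
\item[(A2)] Partition $\{1,\ldots,d\}$ into two nonempty classes, on which the $t_j$ have sums $a$ and $1-a$. Let $J$ be the union of the classes that have at least two elements. Then
\[
 D(a\|\tfrac12)+\sum_{j\in J}u(t_j)\ge\sum_{j=1}^dg(t_j)+\max\{u(a),u(1-a)\}.
\]
\end{enumerate}
For a vertex $v$ of a weighted graph $G$, let $R(G,v)$ be the set of removable edges not incident with $v$. Let $F(G,v)$ be the set of essential edges incident with $v$ if $\deg v\ge3$, and let $F(G,v)=\emptyset$ if $\deg v=2$. For an edge set $E$, write $u(E)=\sum_{e\in E}u(w_e)$.

\begin{lemma}\label{lem:induction}
Let $(u,g)$ be admissible. For every weighted graph $(G,w)$ and every vertex $v$,
\begin{equation}\label{eq:induction}
 \sigma(G)+u\bigl(R(G,v)\bigr)\ge\sum_{e\not\ni v}g(w_e)+u\bigl(F(G,v)\bigr).
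\end{equation}
\end{lemma}

\begin{proof}
We use induction on the order $n$. Suppose first that $n=2$. The edges not incident with $v$ are the edges at the other vertex of its class. Let $t_1,\ldots,t_d$ be their weights, divided into the two parallel classes. By Lemma~\ref{lem:subset}, the removable edges among them are those indexed by the set $J$ of (A2). If $\deg v\ge3$, then at most one of the two parallel classes at $v$ consists of a single edge. So $F(G,v)$ has at most one element, and its weight is $a$ or $1-a$. Now \eqref{eq:induction} follows from Lemma~\ref{lem:subset} and (A2).

Suppose next that $n\ge3$ and that every edge is removable. Then $F(G,v)=\emptyset$ and all degrees are at least three. Group the edges not incident with $v$ according to their end in the class of $v$. Summing (A1) over these $n-1$ groups and applying Lemma~\ref{lem:bethe} gives \eqref{eq:induction}.

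In the remaining case, take $X,Y$ from Lemma~\ref{lem:cut}. Properties (a)--(c) are symmetric in $X$ and $Y$, so we may assume that $v\in Y$. Put
\[
 R_X=R(G_X,y),\quad F_X=F(G_X,y),\quad R_Y=R(G_Y,v),\quad F_Y=F(G_Y,v),
\]
and let $R=R(G,v)$ and $F=F(G,v)$. The edges of $G$ not incident with $v$ are the disjoint union of the edges of $G_X$ not incident with $y$ and the edges of $G_Y$ not incident with $v$. Add the inductive inequalities for $(G_X,y)$ and $(G_Y,v)$, and apply Lemma~\ref{lem:scaling}. This gives
\[
 \sigma(G)+u(R_X)+u(R_Y)\ge\sum_{e\not\ni v}g(w_e)+u(F_X)+u(F_Y).
\]
It remains to prove that
\[
 u(R_X)+u(R_Y)+u(F)\le u(R)+u(F_X)+u(F_Y).
\]
The sets $R_X$, $R_Y$ and $F$ are pairwise disjoint, and $u\ge0$. It therefore suffices to show that each of them is contained in $R\cup F_X\cup F_Y$.

We use the following observation: an edge $e$ that is essential in $G$ and removable in $G_Y$ belongs to $F_X$. Indeed, by Lemma~\ref{lem:cut}(c), $e$ is an essential edge of $G_X$. It lies in both smaller graphs, so $e\in\partial$. Since $e$ is removable in $G_Y$, its end $x$ has degree at least three. Hence $\deg y=|\partial|=\deg x\ge3$, and $e\in F_X$.

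An edge of $R_X$ is removable in $G_X$ and absent from $G_Y$, so it belongs to $R$ by Lemma~\ref{lem:cut}(c). An edge of $R_Y$ belongs to $R$ if it is removable in $G$, and to $F_X$ otherwise. Finally, let $e\in F$. The vertex $v$ has the same degree in $G_Y$ as in $G$, and this degree is at least three. So $e\in F_Y$ if $e$ is essential in $G_Y$, and $e\in F_X$ otherwise. This completes the induction.
\end{proof}

\section{Main result}

Let $\lambda=\log(4/3)$ and $\tau=\log(256/243)$, so that $0<\tau<\lambda$. Write $s_+=\max\{s,0\}$.

\begin{lemma}\label{lem:estimate}
The following two pairs are admissible:
\begin{align*}
 u_1(t)&=\tfrac53\bigl(\tfrac12-t\bigr)_+^2, & g_1(t)&=\tfrac16\bigl(t-\tfrac12\bigr)^2;\\
 u_2(t)&=(\lambda-t\log2)_+, & g_2(t)&=\tau(1-2t).
\end{align*}
\end{lemma}

\begin{proof}
We use repeatedly that $d\,f(1/d)=(d-1)\log(1-1/d)$ equals $\log(4/9)$ for $d=3$ and is at least $-1$ for every $d$.

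Consider the first pair. The function $f+u_1-g_1$ is convex, because $u_1$ is convex and $(f-g_1)''(t)=(1-t)^{-1}-\frac13>0$. For $d\ge3$, Jensen's inequality gives
\[
 \log2+\sum_{j=1}^d(f+u_1-g_1)(t_j)\ge\log2+d\,f(1/d)+\frac{3(d-2)^2}{8d}.
\]
For $d=3$ the right side is $\frac18-\log\frac98>0$. For $d\ge4$ it is at least $\log2-1+\frac38>0$. This proves (A1).

For (A2), consider a class with sum $b$. If it has one element, then it contributes $g_1(b)$ to $\sum_jg_1(t_j)$. If it has more, then the sum of $(g_1-u_1)(t_j)$ over the class is at most $g_1(b)$. Indeed, the terms with $t_j\le1/2$ are nonpositive, and there is at most one other term, for which $1/2<t_j\le b$. Consequently,
\[
 \sum_{j=1}^dg_1(t_j)-\sum_{j\in J}u_1(t_j)\le g_1(a)+g_1(1-a)=\tfrac13\bigl(a-\tfrac12\bigr)^2.
\]
Also $\max\{u_1(a),u_1(1-a)\}=\frac53(a-\frac12)^2$. These two quantities add up to $2(a-\frac12)^2$, so (A2) follows from \eqref{eq:pinsker}.

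Now consider the second pair. We have $\sum_jg_2(t_j)=(d-2)\tau$. Since $3\lambda-\log2=\log(32/27)>\tau$ and $\lambda>\tau$,
\begin{equation}\label{eq:u2}
 \sum_{j=1}^du_2(t_j)\ge d\lambda-\log2\ge(d-2)\tau\qquad(d\ge3).
\end{equation}
By the first of these inequalities and the convexity of $f$, condition (A1) follows from
\[
 d\,f(1/d)+d\lambda-(d-2)\tau\ge0.
\]
For $d=3$ this is an equality. For $d\ge4$ the left side is at least $-1+4\lambda-2\tau=\log(729/256)-1>0$.

For (A2), let $U=\max\{u_2(a),u_2(1-a)\}$. Then $U$ is one of the three numbers
\begin{equation}\label{eq:three}
 0,\qquad\lambda-(1-a)\log2,\qquad\lambda-a\log2.
\end{equation}
Direct expansion gives
\[
 D(a\|\tfrac12)-(\lambda-a\log2)=D(a\|\tfrac13)\ge0.
\]
Together with the same identity for $1-a$, this shows that $D(a\|\frac12)\ge U$. That settles the case $d=2$. By \eqref{eq:u2}, it also settles the case in which both classes have at least two elements.

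In the remaining case, $d\ge3$ and exactly one class has a single element. By symmetry, let its sum be $a$. Then $\sum_{j\in J}u_2(t_j)\ge(d-1)\lambda-(1-a)\log2$. Since $\lambda>\tau$, it suffices to prove
\[
 D(a\|\tfrac12)-U+2\lambda-(1-a)\log2\ge\tau.
\]
For the three values in \eqref{eq:three}, the left side equals, respectively,
\[
 D(a\|\tfrac13)+\log\tfrac{32}{27},\qquad
 D(a\|\tfrac12)+\log\tfrac43,\qquad
 D(a\|\tfrac15)+\log\tfrac{16}{15}.
\]
Each of these exceeds $\tau$. This proves (A2).
\end{proof}

\begin{remark}\label{rem:direct}
The Schrijver--Gurvits bound for the whole matrix would not suffice. Take two copies of a tree with $\ell\ge3$ leaves whose other vertices have degree three, and join corresponding leaves. Give the tree edges weight $1/3$ and the joining edges weight $2/3$. This is a weighted graph of order $n=2\ell-2$. Every edge is essential: a joining edge has ends of degree two, and deleting a tree edge turns its copy into a bridge. The right side of \eqref{eq:gurvits} with $B=W$ is $(2/3)^{2(4\ell-6)/3}\,3^{-\ell/3}$. Its $n$th root tends to $(2/3)^{4/3}\,3^{-1/6}\approx0.485<1/2$.
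\end{remark}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $A=(a_{ij})\in\Omega_n$ be nearly decomposable with $m$ positive entries. Then
\begin{equation}\label{eq:main1}
 \per(A)\ge2^{1-n}\exp\Biggl(\frac{n-1}{6n}\sum_{a_{ij}>0}\Bigl(a_{ij}-\frac12\Bigr)^2\Biggr)
\end{equation}
and
\begin{equation}\label{eq:main2}
 \per(A)\ge2^{1-n}\left(\frac{256}{243}\right)^{m-2n}.
\end{equation}
The constant $256/243$ in \eqref{eq:main2} cannot be replaced by a larger number independent of $n$.
\end{theorem}

\begin{proof}
Let $G$ be the graph of $A$, weighted by its entries. Every edge is essential, so $R(G,v)=\emptyset$ for every vertex $v$.

Apply Lemma~\ref{lem:induction} with $(u_1,g_1)$. Since $u_1\ge0$, we obtain $\sigma(G)\ge\sum_{e\not\ni v}g_1(w_e)$ for each row $v$. Averaging over the $n$ rows gives
\[
 \sigma(G)\ge\frac{n-1}{n}\sum_eg_1(w_e).
\]
By \eqref{eq:per-sigma}, this proves \eqref{eq:main1}.

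Next apply Lemma~\ref{lem:induction} with $(u_2,g_2)$ and any row $v$. Let $d=\deg v$. The edges not incident with $v$ number $m-d$ and have total weight $n-1$. Hence
\[
 \sigma(G)\ge\tau\bigl(m-d-2(n-1)\bigr)+u_2\bigl(F(G,v)\bigr).
\]
The last term is at least $(d-2)\tau$. This is clear for $d=2$. For $d\ge3$ it follows from \eqref{eq:u2}, because $F(G,v)$ then contains every edge at $v$. Thus $\sigma(G)\ge\tau(m-2n)$, and \eqref{eq:per-sigma} gives \eqref{eq:main2}.

To show that the constant is optimal, we use the averaging argument of \citet{SchrijverValiant1980}. Give each of $N$ rows and $N$ columns three half-edges, and join the row half-edges to the column half-edges by a uniformly random bijection. The expected number of perfect matchings in the resulting cubic graph is
\[
 3^{2N}\frac{N!\,(2N)!}{(3N)!}=9^N\binom{3N}{N}^{-1}\le(3N+1)\left(\frac43\right)^N.
\]
The inequality holds because $\binom{3N}{N}(1/3)^N(2/3)^{2N}$ is the largest of the $3N+1$ terms in the expansion of $(1/3+2/3)^{3N}$. Choose a graph with at most this many perfect matchings. The number of perfect matchings is multiplicative over components. So some component $H$, of order $k\ge1$ and with $p$ perfect matchings, satisfies
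\[
 p^{1/k}\le\tfrac43(3N+1)^{1/N}.
\]

Replace each edge of $H$ by a path of length three with weights $1/3$, $2/3$, $1/3$. The result is a connected simple bipartite graph with a weighting, and each of its edges has an end of degree two. It is therefore the graph of a nearly decomposable matrix $A\in\Omega_n$, with $n=4k$ and $m=9k$. A perfect matching uses either the middle edge or both end edges of each path, and the paths of the second kind form a perfect matching of $H$. Hence
\[
 \per(A)=p\left(\frac19\right)^k\left(\frac23\right)^{2k}=p\left(\frac4{81}\right)^k.
\]
Since $m-2n=k$,
\[
 \bigl(2^{n-1}\per(A)\bigr)^{1/(m-2n)}<\frac{64}{81}\,p^{1/k}\le\frac{256}{243}\,(3N+1)^{1/N}.
\]
The right side tends to $256/243$ as $N\to\infty$. Thus \eqref{eq:main2} fails for any larger constant.
\end{proof}

\begin{corollary}\label{cor:foregger}
Foregger's conjecture holds in every order $n\ge2$. A nearly decomposable matrix $A\in\Omega_n$ has permanent $2^{1-n}$ if and only if its rows and columns can be permuted to give $\frac12(I+P)$, where $P$ is the permutation matrix of an $n$-cycle.
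\end{corollary}

\begin{proof}
The inequality $\per(A)\ge2^{1-n}$ follows from \eqref{eq:main1}, which also shows that equality forces every positive entry to be $1/2$. The graph of $A$ is then connected with all degrees equal to two, so $A$ has the stated form. Conversely, such a matrix has exactly two nonzero terms in its permanent, each equal to $2^{-n}$.
\end{proof}

\begin{remark}
By continuity, \eqref{eq:main2} holds on the whole face of $\Omega_n$ defined by a nearly decomposable $(0,1)$-matrix with $m$ ones. We do not determine the exact minimum of the permanent on these faces when $m>2n$.
\end{remark}

\end{document}
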